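\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Restricted projections through Pad\'e approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{restricted projection, exceptional set, Brascamp--Lieb inequality, Pad\'e approximation, Kakeya maximal function}
\subjclass[2020]{28A75, 28A78, 42B25, 11J83}

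\begin{abstract}
Let $\pi_t:\R^n\to\R^k$ be a real-analytic family of projections, and let $m(W)$ be the generic dimension of the image of a subspace $W$. The Brascamp--Lieb inequality shows that a typical projection retains a certain proportion of the information that a measure carries at each scale. We prove a stronger inequality, in which one may count all of the information on a chosen set of scales of that proportion. It holds for every measure, every analytic family and all $k<n$.

As a consequence, the least possible dimension of a typical projection of an $a$-dimensional well-spaced Cantor set is
\[\min_W\Big(m(W)+a\Big(1-\frac{\dim W}{n}\Big)\Big).\]
In particular, Marstrand's theorem holds for these sets exactly when $m(W)\ge\frac kn\dim W$ for all $W$. The proof uses the Kakeya maximal estimate in all dimensions, which we quote from a recent preprint.
\end{abstract}

\maketitle

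\section{Introduction}

Fix $1\le k<n$ and a connected open set $\Omega\subset\R^p$. An \emph{analytic family} consists of surjective linear maps $\pi_t:\R^n\to\R^k$, $t\in\Omega$, whose entries are real-analytic in $t$. Locally, and up to coordinates in the target, these are the orthogonal projections onto an analytic family of planes in $G(k,n)$. For sets, $\dim$ means Hausdorff dimension.

If the family is the whole Grassmannian, the theorems of Marstrand \cite{Mar} and Mattila \cite{Mat} give
\begin{equation}\label{marstrand}
\dim\pi_t(A)=\min\{k,\dim A\}\quad\text{for almost every }t,
\end{equation}
for every Borel set $A$. The dimension of the set of exceptional planes has been studied by many authors; see Ren and Wang \cite{RW} for the plane, and Gan \cite{Gan} and Cholak et al.\ \cite{C+} for higher dimensions. Such estimates seldom say anything about a given curve in $G(k,n)$. The restricted projection problem asks what remains of \eqref{marstrand} for a small family of this kind.

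For a subspace $W\subset\R^n$ and $0<\si<1$, put
\[
m(W)=\max_{t\in\Omega}\dim\pi_t(W),\qquad
\Delta(\si)=\max_W\big(\si\dim W-m(W)\big)\ge0 .
\]
The first maximum is attained on a dense open set. Du \cite{Du} conjectured that \eqref{marstrand} holds for all Borel sets as soon as it holds for subspaces. Writing $a=\dim A$, the following is known for almost every $t$.

\begin{enumerate}[label=(\roman*)]
\item\label{bl} $\dim\pi_t(A)\ge\sup_\si(\si a-\Delta(\si))$. This is the bound given by the Brascamp--Lieb method of \cite{Gan}.
\item If \eqref{marstrand} holds for subspaces and $0<a<n$, then $\dim\pi_t(A)>\frac kna$, by the theorem of He \cite{He}.
\item\label{full} Equality \eqref{marstrand} holds for the osculating spaces of a nondegenerate curve (Gan, Guo and Wang \cite{GGW}). It also holds for families that avoid Schubert cycles inside every small ball (Orponen and Shmerkin \cite{OS}; Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}).
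\end{enumerate}
When $1<k<n-1$, a general curve in $G(k,n)$ belongs to neither class in \ref{full}.

In projection theory there are two extreme kinds of sets. Regular sets branch at the same rate at all scales. Well-spaced sets alternate between full branching and none, as do the lattice examples that make exceptional set estimates sharp. Incidences in the well-spaced case were studied by Guth, Solomon and Wang \cite{GSW}. In this paper we strengthen \ref{bl} for arbitrary measures. The stronger inequality solves the restricted projection problem for the well-spaced sets defined below, for every analytic family.

\subsection{Statement of the main results}

We use one deep external input. Let $\mathcal K_\de f(e)$ be the largest average of $|f|$ over a tube in $\R^q$ of length $1$, radius $\de$ and direction $e$. The Kakeya maximal estimate states that, for all $q\ge2$ and $\e>0$,
\begin{equation}\label{kakeya}
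\|\mathcal K_\de f\|_{L^q(S^{q-1})}\le C_{q,\e}\,\de^{-\e}\|f\|_{L^q(\R^q)} .
\end{equation}
It follows from Corollary 9.1 of the preprint \cite{OAI}, as reported by Hong, Liang and Shen \cite[(1.4)]{HLS}. We have not checked that proof. All the lower bounds below depend on \eqref{kakeya}, with $q$ arbitrarily large.

\begin{definition}
Let $S\subset\mathbb N$ be a union of blocks of consecutive integers whose left endpoints grow at least geometrically. Start from $[0,1]^n$. At step $j$, bisect each surviving cube into $2^n$ children of side $2^{-j}$. Keep all of them if $j\in S$. Otherwise keep one, chosen arbitrarily in each cube. The limit set $A$ is a \emph{well-spaced Cantor set}. Its dimension is $n\liminf_{J}\#(S\cap[1,J])/J$.
\end{definition}

\begin{theorem}\label{thm1}
Let $\pi_t$ be an analytic family, let $0<a<n$, and put
\[F(a)=\min_W\Big(m(W)+a\Big(1-\frac{\dim W}{n}\Big)\Big).\]
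\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A$ is a well-spaced Cantor set of dimension $a$, then for every $s<F(a)$ and every compact $K\subset\Omega$,
\[\dim\{t\in K:\dim\pi_t(A)<s\}<p .\]
In particular, $\dim\pi_t(A)\ge F(a)$ for almost every $t$.
\item There is such a set $A$ with $\dim\pi_t(A)\le F(a)$ for every $t$.
\end{enumerate}
\end{theorem}

Call the family \emph{semistable} if $m(W)\ge\frac kn\dim W$ for all $W$. In that case $F(a)=\min\{k,a\}$, whereas \ref{bl} gives only $\frac kna$. Otherwise $F(k)<k$. So \eqref{marstrand} holds for all well-spaced Cantor sets if and only if the family is semistable. This is weaker than the hypothesis of Du's conjecture. For example, it holds for the orbit of any projection under a connected group acting irreducibly (Section \ref{sec6}).

The single-scale version concerns arbitrary finite sets. We write $|X|_\de$ for the $\de$-covering number of $X$.

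\begin{theorem}\label{thm2}
Let $\pi_t$ be an analytic family, $0<\si<1$, $\e>0$, and let $K\subset\Omega$ be compact. There are $C,\eta>0$ such that, for every $0<\de<1$ and every $\de^\si$-separated set $P\subset[0,1)^n$,
\[\cL^p\{t\in K:\ |\pi_t(P)|_\de<\de^{\Delta(\si)+\e}\,\#P\}\le C\de^\eta .\]
For every family and every $\si$, the exponent $\Delta(\si)$ is the least possible.
\end{theorem}

For a semistable family, a typical projection of any $\rho$-separated set $P$ therefore contains about $\#P$ points that are $\rho^{n/k}$-separated. If $P$ is a piece of a lattice, this follows from Diophantine approximation on manifolds, as developed by Kleinbock and Margulis \cite{KM} and by Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS}. Theorem \ref{thm2} shows that this conclusion needs no additive structure.

Both theorems come from a pointwise inequality for measures. Let $\mu$ be a Borel probability measure on $[0,1)^n$ and let $\de=2^{-J}$, $J\ge1$. For $0\le u\le1$, let $Q_u(x)$ be the half-open dyadic cube of side $2^{-\lfloor uJ\rfloor}$ containing $x$. For a finite union $I=\bigcup_i[c_i,d_i]$ of non-overlapping intervals in $[0,1]$, define
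\[
w_I(x)=\prod_i\frac{\mu(Q_{d_i}(x))}{\mu(Q_{c_i}(x))},\qquad
\phi(x,t)=\mu\{y:|\pi_t(y-x)|\le\de\}.
\]
We say that $I$ is \emph{$\si$-admissible} if $|I\cap[u,1]|\le\si(1-u)$ for every $u\in[0,1]$.

\begin{theorem}\label{main}
Let $\pi_t$ be an analytic family, $0<\si<1$, and let $I$ be $\si$-admissible. For every $\e>0$ and every compact $K\subset\Omega$ there are $C,\eta>0$ such that, for all $\mu$ and all $\de=2^{-J}$,
\[
(\mu\times\cL^p)\big\{(x,t):\ t\in K,\ \ \phi(x,t)>\de^{-\Delta(\si)-\e}\,w_I(x)\big\}\le C\de^\eta .
\]
\end{theorem}

\begin{remark}
Averaging over translates of a finely periodic set $I$ recovers \ref{bl}. The gain is that $I$ may be placed on the scales where $\mu$ branches most. An Ahlfors regular measure has no preferred scales, and for it Theorem \ref{main} gives only \ref{bl}. Thus we do not prove Du's conjecture for arbitrary Borel sets.
\end{remark}

In Section \ref{sec2} we deduce the lower bounds in Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{main}. Section \ref{sec3} explains the idea behind Theorem \ref{main}, and Sections \ref{sec4} and \ref{sec5} prove it. Section \ref{sec6} contains the examples.

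\section{Proof of the lower bounds in Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

We begin with a statement about arbitrary Borel sets.

\begin{corollary}\label{cor}
Let $A$ be a Borel set with $\mu(A)=1$, and let $\mathcal I$ be a finite collection of $\si$-admissible sets. Suppose that, for each $x$ in a set of positive $\mu$-measure, $\min_{I\in\mathcal I}w_I(x)\le\de^{\beta}$ for all small $\de=2^{-J}$. Then for every $s<\beta-\Delta(\si)$ and every compact $K\subset\Omega$,
\[\dim\{t\in K:\dim\pi_t(A)<s\}<p.\]
\end{corollary}

\begin{proof}
Put $\e=\beta-\Delta(\si)-s$. Let $\eta$ be given by Theorem \ref{main} for all $I\in\mathcal I$ and a compact neighbourhood of $K$. We may take $\eta<1$. Let $T_J$ be the set of $t\in K$ for which the inequality
\begin{equation}\label{good}
\mu\{y:|\pi_t(y-x)|\le\de/2\}\le\de^{-\Delta(\si)-\e}\min_{I\in\mathcal I}w_I(x)
\end{equation}
fails on a set of $x$ of measure greater than $\de^{\eta/2}$.

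If $|t'-t|\le c\de$ with $c$ small, the left side of \eqref{good} is at most $\phi(x,t')$. By Theorem \ref{main}, the $c\de$-neighbourhood of $T_J$ has measure $O(\de^{\eta/2})$. Hence $|T_J|_\de\lesssim\de^{-p+\eta/2}$, and $\limsup_JT_J$ has dimension at most $p-\eta/2$.

Let $t\in K$ lie outside this set. By the Borel--Cantelli lemma, $\mu$-almost every $x$ satisfies \eqref{good} for all large $J$. So there are $J_0$ and $A'\subset A$ with $\mu(A')>0$ such that the left side of \eqref{good} is at most $\de^s$ for $x\in A'$ and $J\ge J_0$. The mass distribution principle for the image of $\mu|_{A'}$ gives $\dim\pi_t(A)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Take $\si=a/n$, so that $F(a)=a-\Delta(\si)$. Let $\mu$ give equal mass to the surviving cubes of each generation. Since $S$ is infinite, the faces of dyadic cubes are $\mu$-null. Put
\[S_J=[0,1]\cap\bigcup_{j\in S}\Big[\frac{j-1}{J},\frac jJ\Big].\]
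If $I\subset S_J$ consists of boundedly many intervals, then $w_I\lesssim\de^{n|I|}$ almost everywhere. Moreover $|S_J\cap[0,u]|\ge\si u-o(1)$ as $J\to\infty$, uniformly in $u\in[0,1]$.

Divide $[0,1]$ into $M$ equal intervals, and call an interval full if it lies in $S_J$. The set $S_J$ has $O(\log M)$ endpoints in $[1/M,1]$. So the full intervals cover $S_J$ up to measure $O(M^{-1}\log M)$. Go through the full intervals from right to left, adding each to $I$ unless this destroys admissibility.

Let $u$ be the left endpoint of the leftmost rejected interval, with $u=1$ if none is rejected. Then $|I\cap[u,1]|\ge\si(1-u)-1/M$, and $I$ contains every full interval to the left of $u$. Therefore
\[|I|\ge\si u+\si(1-u)-O(M^{-1}\log M)-o(1).\]
For fixed $M$ there are finitely many possible sets $I$. Taking $M$ large, we can apply Corollary \ref{cor} with any $\beta<n\si=a$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm2}]
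We may assume that $\de$ is dyadic and small. Apply Theorem \ref{main}, with $\e/2$ in place of $\e$, to the uniform measure on $P$ and the admissible set $I=[0,\si]$. Here $w_I\lesssim1/\#P$. For $t$ outside a set of measure $O(\de^\eta)$, at least half of the points of $P$ satisfy $\phi(x,t)\lesssim\de^{-\Delta(\si)-\e/2}/\#P$. Their images have $\de$-covering number $\gtrsim\de^{\Delta(\si)+\e/2}\#P$.
\end{proof}

\section{A heuristic proof of Theorem \ref{main}}\label{sec3}

Nothing in this section is used later. Suppose that the family is semistable and that $P$ is $\de^{k/n}$-separated. We want to see why $\pi_t$ nearly separates the points of $P$ at scale $\de$.

Choose a large integer $N$ and a polynomial arc $t(z)$ in $\Omega$. Consider the polynomial row vectors that agree, to order $z^N$, with a combination of the rows of $\pi_{t(z)}$. These are Hermite--Pad\'e approximants. They are subject to $(n-k)N$ linear conditions, so we expect $n$ generators of degree about $D=(1-\frac kn)N$. A zero estimate shows that this is true for a suitable arc. Let $\Xi(z)$ be the matrix whose rows are the generators. Then
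\[|\Xi(z)v|\sim|\pi_{t(z)}v|+|z|^N|v| .\]

Now attach to each $x\in P$ the curve
\[\lambda\longmapsto\de^{-1}\,\Xi(\lambda\de^{1/N})\,x .\]
It is a polynomial of degree $D$, even if the family is transcendental. For $\lambda\sim1$, knowing its value up to $O(1)$ is the same as knowing a projection of $x$ up to $O(\de)$. Its leading coefficient is $\de^{-1+D/N}=\de^{-k/n}$ times an invertible linear image of $x$. So the leading coefficients of our curves are $1$-separated, like the directions in a Kakeya configuration. By \eqref{kakeya}, the curves are nearly disjoint.

Comparing $\lambda\sim1$ with a large finite $\lambda$, in place of $\lambda=\infty$, gives more. When a box around a fibre of $\pi_t$ is made longer and thinner at constant volume, its typical mass does not increase. Each such elongation pairs an interval of coarse scales in $I$ with an interval of fine scales outside $I$. Admissibility is the condition under which all of $I$ can be paired in this way.

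\section{The proof of Theorem \ref{main}}\label{sec4}

\subsection{Preliminaries}

Let $f$ and $g$ be nonnegative Borel functions of $(x,t)$ which also depend on $\mu$ and $\de$. We write $f\lessapprox g$ if, for every $\e>0$ and compact $K\subset\Omega$, there are $C,\eta>0$ such that
\[(\mu\times\cL^p)\{(x,t):t\in K,\ f>\de^{-\e}g\}\le C\de^\eta\qquad\text{for all }\mu,\de .\]
This relation is local in $t$, transitive, and compatible with products. By Markov's inequality, it holds if $\int f/g\,d\mu$ is bounded uniformly in $\mu$, $\de$ and $t\in K$. Theorem \ref{main} says that $\phi\lessapprox\de^{-\Delta(\si)}w_I$. Constants in $\lesssim$ never depend on $\mu$ or $\de$, and are locally uniform in $t$.

\begin{lemma}\label{compare}
Consider a countable Borel partition, and let $R(x)$ be the cell containing $x$. Suppose that a Borel set $R^*$ is attached to each cell $R$ of positive mass, and that no point lies in more than $L$ of these sets. Then
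\[\int\frac{\mu(R(x)^*)}{\mu(R(x))}\,d\mu(x)\le L .\]
\end{lemma}

\begin{proof}
The integral equals $\sum_R\mu(R^*)$.
\end{proof}

\subsection{Reduction to the case $\Delta(\si)=0$}

Assume that Theorem \ref{main} holds, in all dimensions, whenever $\Delta(\si)=0$. Take any family and write $\Delta=\Delta(\si)$. Since $m(W)\ge\dim W-(n-k)$, we have $\Delta<n-k$. Given $\e$, choose an integer $M\ge2/\e$ so large that $r=\lceil M\Delta\rceil$ satisfies $kM+r<nM$. For a linear map $G:\R^{nM}\to\R^r$, put
\[\Pi_{t,G}(\mathbf x)=(\pi_tx^{(1)},\dots,\pi_tx^{(M)},G\mathbf x),\qquad\mathbf x=(x^{(1)},\dots,x^{(M)}).\]
Given $t_0\in\Omega$, restrict $t$ to a ball about $t_0$, and $G$ to a ball, so that these maps are surjective. They then form an analytic family.

Let $\mathbf W\subset\R^{nM}$ be a subspace. Let $W_i$ consist of the $i$-th components of those vectors of $\mathbf W$ whose first $i-1$ components vanish. Then $\sum_i\dim W_i=\dim\mathbf W$. For generic $t$, the map $\pi_t\oplus\dots\oplus\pi_t$ has rank at least
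\[\sum_im(W_i)\ge\si\dim\mathbf W-M\Delta\]
on $\mathbf W$. A generic $G$ either raises this rank by $r$ or makes the map injective on $\mathbf W$. In both cases the rank becomes at least $\si\dim\mathbf W$. So our assumption applies to the new family and the product measure $\mu^M$.

Partition $[0,1)^{nM}$ by the preimages under $\Pi_{t,G}$ of a grid of cubes of diameter $\de$. For a cell $R$, let $R^*$ consist of the $\mathbf y$ such that each $\pi_ty^{(i)}$ is within $\de$ of the corresponding factor of the cube. These sets have overlap $O(\de^{-r})$. Lemma \ref{compare} and the theorem for $\Pi_{t,G}$ give
\[\prod_i\phi(x^{(i)},t)\lessapprox\de^{-r}\prod_iw_I(x^{(i)}).\]
Let $\beta(t)=\mu\{x:\phi(x,t)>\de^{-\Delta-\e}w_I(x)\}$. If all the $x^{(i)}$ lie in this set, the left side exceeds the right side by a factor of at least $\de^{-1}$. Hence $\int\beta(t)^Mdt\lesssim\de^{\eta}$ over a neighbourhood of $t_0$. H\"older's inequality and compactness give Theorem \ref{main} for $\pi_t$.

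From now until the end of Section \ref{sec5}, we assume that
\begin{equation}\label{slope}
m(W)\ge\si\dim W\qquad\text{for every subspace }W\subset\R^n.
\end{equation}

\subsection{Boxes}

We work locally in $t$. After shrinking $\Omega$ to a ball, permuting coordinates, and composing $\pi_t$ with an invertible analytic matrix, we have
\[\pi_t(v_1,v_2)=v_1+B(t)v_2,\qquad(v_1,v_2)\in\R^k\times\R^{n-k}.\]
This changes $|\pi_tv|$ by a locally bounded factor, which \eqref{doubling} below absorbs.

Let $0\le a\le b\le1$; in this section and the next, these letters denote exponents of scales. Partition $\R^n$ according to the dyadic cube of side $2^{-\lfloor bJ\rfloor}$ containing $\pi_tx$ and the dyadic cube of side $2^{-\lfloor aJ\rfloor}$ containing $x_2$. We call the cells \emph{$(a,b)$-boxes}. Let $\mu(a,b)=\mu_t(x;a,b)$ be the mass of the box containing $x$.

The boxes have bounded diameter in the norm
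\[\|v\|_{t,a,b}=\de^{-a}|v|+\de^{-b}|\pi_tv|,\]
and a ball of radius $L\ge1$ meets $O(L^n)$ of them. By Lemma \ref{compare},
\begin{equation}\label{doubling}
\int\frac{\mu\{y:\|y-x\|_{t,a,b}\le L\}}{\mu_t(x;a,b)}\,d\mu(x)\lesssim L^n .
\end{equation}
This, together with the same argument for dyadic cubes, gives
\begin{equation}\label{trivial}
\phi\lessapprox\mu(0,1),\qquad\mu(a,b)\le\mu(a,a)\lessapprox\mu(Q_a)\lessapprox\mu(a,a).
\end{equation}

The next lemma is the usual submodularity of entropy; compare \cite{BH}.

\begin{lemma}\label{concat}
If $a\le b\le c$, then $\mu(a,c)\,\mu(Q_b)\lessapprox\mu(a,b)\,\mu(b,c)$.
\end{lemma}

\begin{proof}
Each $(a,b)$-box $R$ is partitioned into $(a,c)$-boxes $R'$, and also into $(b,b)$-boxes $R''$. The intersections $R'\cap R''$ are the $(b,c)$-boxes. Hence
\[\int\frac{\mu(a,c)\mu(b,b)}{\mu(a,b)\mu(b,c)}\,d\mu\le\sum_{\mu(R)>0}\ \sum_{R',R''\subset R}\frac{\mu(R')\mu(R'')}{\mu(R)}=1.\]
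Now use \eqref{trivial}.
\end{proof}

The heart of the proof is the following proposition, proved in Section \ref{sec5}.

\begin{proposition}\label{elong}
Let $0\le a'\le a\le b\le b'\le1$ and $e=(b'-a')-(b-a)$, and suppose that $a-a'\le\si e$. Let $w$ be a function of $x$, $\mu$ and $\de$ that does not depend on $t$. If $\mu(a,b)\lessapprox w$, then $\mu(a',b')\lessapprox w$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I\subset[a,b]$ be a finite union of intervals; we discard degenerate components throughout. Put
\[\psi(u)=|I\cap[a,u]|-\si(u-a).\]
Say that $I$ is admissible in $[a,b]$ if $\psi$ attains its minimum over $[a,b]$ at $b$. We claim that in this case
\begin{equation}\label{claim}
\mu(a,b)\lessapprox\mu(Q_a)\,w_I .
\end{equation}
By \eqref{trivial}, the case $[a,b]=[0,1]$ is the theorem. By Lemma \ref{concat}, \eqref{claim} follows whenever it holds for the parts of $I$ in $[a,u]$ and in $[u,b]$. We call this splitting at $u$.

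We induct on the number of components of $I$. The case $I=\emptyset$ is \eqref{trivial}. Otherwise, by splitting at $\min I$, we may assume that $a=\min I$. Then $\psi$ is positive just after $a$, and $\psi(b)\le0$. Split at the first zero of $\psi$ after $a$. Both parts are admissible, no component is cut, and the right part has fewer components. So we may assume that $\psi>0$ on $(a,b)$ and $\psi(b)=0$.

Let $d$ and $d'$ be the right endpoints of the first and last components of $I$. Put
\[h=\min_{[d,d']}\psi,\qquad a^*=a+\frac h{1-\si},\qquad b^*=b-\frac h\si .\]
Then $a^*\le d\le d'\le b^*$, and $\psi\ge h=\psi(a^*)=\psi(b^*)$ on $[a^*,b^*]$. If $I$ has one component, then $a^*=b^*$. If it has more, the minimum $h$ is attained at the left endpoint of a component other than the first. Splitting $[a^*,b^*]$ there gives two admissible parts, each with fewer components. In either case
\[\mu(a^*,b^*)\lessapprox\mu(Q_{a^*})\,w_{I\cap[a^*,b^*]}=\mu(Q_a)\,w_I .\]
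Finally, $a^*-a=\si\big((b-a)-(b^*-a^*)\big)$, so Proposition \ref{elong} gives \eqref{claim}.
\end{proof}

\section{Proof of Proposition \ref{elong}}\label{sec5}

\subsection{A zero estimate}

The following lemma is the only place where the subspace condition \eqref{slope} enters. Its proof adapts the flag argument of Kleinbock and Margulis \cite{KM} to the field $\R(z)$. For a nonzero vector of Laurent series, $\ord$ is the least order of a coordinate at $z=0$. For a vector of polynomials, $\deg$ is the largest degree of a coordinate.

\begin{lemma}\label{zero}
For every $t_0\in\Omega$ there is $C_1$ with the following property. For every $N\ge1$ there is $\ga\in\R[z]^p$ with $\ga(0)=0$ such that every nonzero $v\in\R[z]^n$ with $\pi_{t_0+\ga(z)}v(z)=O(z^N)$ satisfies $\deg v\ge\si N-C_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the degree of a subspace.} For $\ga\in z\R[z]^p$, let
\[g_\ga=\begin{pmatrix}z^{-N}I_k&z^{-N}B(t_0+\ga(z))\\0&I_{n-k}\end{pmatrix},\]
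acting also on exterior powers. For a subspace $U\subset\R(z)^n$, let $\omega_U$ be the wedge product of a basis of the module $U\cap\R[z]^n$. This module is a direct summand of $\R[z]^n$, so the coordinates of $\omega_U$ are coprime. Define
\[d_\ga(U)=\ord(g_\ga\omega_U)-\deg\omega_U .\]
Thus $d_\ga(0)=0$ and $d_\ga(\R(z)^n)=-kN$. For a nonzero polynomial $f$ we have $\ord f\le\deg f$, and so
\begin{equation}\label{multiple}
\ord(g_\ga f\omega_U)-\deg(f\omega_U)\le d_\ga(U).
\end{equation}

We claim that
\begin{equation}\label{super}
d_\ga(U\cap U')+d_\ga(U+U')\ge d_\ga(U)+d_\ga(U').
\end{equation}
Extending bases, write $\omega_{U\cap U'}=\alpha$, $\omega_U=\alpha\wedge\beta$ and $\omega_{U'}=\alpha\wedge\beta'$. Then $\alpha\wedge\beta\wedge\beta'$ is a nonzero polynomial multiple of $\omega_{U+U'}$. For both $\nu=\ord$ and $\nu=-\deg$, decomposable multivectors satisfy
\[\nu(\alpha)+\nu(\alpha\wedge\beta\wedge\beta')\ge\nu(\alpha\wedge\beta)+\nu(\alpha\wedge\beta').\]
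Indeed, a change of basis over the valuation ring makes $\alpha$ a multiple of $e_1\wedge\dots\wedge e_i$. In the quotient by these vectors, the inequality reads $\nu(\beta\wedge\beta')\ge\nu(\beta)+\nu(\beta')$, which is clear. Apply it with $\nu=-\deg$, and with $\nu=\ord$ to the images under $g_\ga$. Adding and using \eqref{multiple} gives \eqref{super}.

\smallskip
\emph{Step 2: cylinders of arcs.} A \emph{cylinder of depth} $r\ge1$ is a set $\cC=\ga+z^r\R[z]^p$ with $\ga(0)=0$. Any of its elements can serve as $\ga$. Put $d_\cC(U)=\min_{\ga\in\cC}d_\ga(U)$.

Let $\cF$ be the real span of $1$ and the minors of $B(t)$. This is a finite-dimensional space of analytic functions. So there is $C_0\ge1$ such that each nonzero member of $\cF$ has a nonzero derivative of order at most $C_0$ at $t_0$. Every coordinate of $g_\ga\omega_U$ has the form $f(z,t_0+\ga(z))$, where
\[f(z,t)=\sum_{i\ge o}z^if_i(t)\]
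is a finite sum with $f_i\in\cF$. Consider such an $f$ with $f_o\ne0$.

For a multi-index $\kappa$, let $o_\kappa$ be the order of $\partial_t^\kappa f(z,t_0+\ga(z))$. Then $o_\kappa\ge o$ for all $\kappa$, with equality for some $|\kappa|\le C_0$. By Taylor's formula,
\begin{equation}\label{gauss}
\min_{\ga'\in\cC}\ord f(z,t_0+\ga'(z))=\min_\kappa(o_\kappa+r|\kappa|)=\min_{|\kappa|\le C_0}(o_\kappa+r|\kappa|).
\end{equation}
The minimum on the left is attained at $\ga'=\ga+z^rc$ for all $c\in\R^p$ outside the zero set of a nonzero polynomial. This has two consequences.
\begin{enumerate}[label=(\Alph*)]
\item For any finitely many subspaces $U$, a single $\ga'\in\cC$ attains all the minima $d_\cC(U)$. In particular, $d_\cC$ satisfies \eqref{super}.
\item If $\cC'\subset\cC$ has depth $r+1$, then $d_{\cC'}(U)\le d_\cC(U)+C_0$ for all $U$. To see this, apply \eqref{gauss} to both cylinders with the same $\ga\in\cC'$.
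\end{enumerate}

\smallskip
\emph{Step 3: the first cylinder.} Let $\cC_1=z\R[z]^p$ and $\dim U=j\ge1$. The nonzero decomposable vector $\omega_U(0)$ represents a $j$-dimensional subspace $W\subset\R^n$. For some $t$, there are $m(W)$ coordinates of $\pi_tv$ that are independent on $W$. They can be completed to a coordinate system on $W$ by $j-m(W)$ coordinates of $v_2$. The corresponding coordinate of $g_\ga\omega_U$ has $o=-Nm(W)$. By \eqref{gauss} and \eqref{slope},
\begin{equation}\label{start}
d_{\cC_1}(U)\le C_0-Nm(W)\le C_0-\si Nj .
\end{equation}

\smallskip
\emph{Step 4: choosing the arc.} For $U$ of dimension $j$, put
\[e_\cC(U)=d_\cC(U)+\si Nj-C_0\,j(n-j).\]
We construct nested cylinders $\cC_r$ of depth $r$ with $e_{\cC_r}(U)\le0$ for all $U$. For $j=0$ and $j=n$ this is automatic, since $\si n\le k$. For $r=1$ it follows from \eqref{start}.

Suppose that $\cC=\cC_r$ has been chosen. Call $U$ \emph{critical} if $e_\cC(U)>-C_0$. Let $U,U'$ be critical, and let $i,i'$ be the codimensions of $U\cap U'$ in $U$ and $U'$. By (A),
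\[0\ge e_\cC(U\cap U')+e_\cC(U+U')\ge e_\cC(U)+e_\cC(U')+2C_0ii'>2C_0(ii'-1).\]
Hence $ii'=0$. So the critical subspaces form a chain, and there are finitely many. By (A), some $\ga'\in\cC$ attains the minimum for all of them. Let $\cC_{r+1}$ be the cylinder of depth $r+1$ containing $\ga'$. On passing to $\cC_{r+1}$, the value of $e$ is unchanged on critical subspaces. On the others it increases by at most $C_0$, by (B). This completes the construction.

If $\ga,\ga'\in\cC_N$, then $g_{\ga'}g_\ga^{-1}\in GL_n(\R[[z]])$. Thus $d_\ga=d_{\cC_N}$ for every $\ga\in\cC_N$. Fix such a $\ga$, let $v$ be as in the statement, and let $U$ be the line spanned by $v$. Since $\ord(g_\ga v)\ge0$, inequality \eqref{multiple} gives
\[-\deg v\le d_\ga(U)\le-\si N+(n-1)C_0 .\qedhere\]
\end{proof}

\subsection{Pad\'e approximants}

\begin{lemma}\label{pade}
Let $t_0\in\Omega$ and $\e>0$. There are positive integers $N,D,\ell$ with $D\le(1-\si+\e)N$, a closed ball $\cU$ centred at $t_0$ with $2\cU\subset\Omega$, and a polynomial $\ga$ with $t_0+\ga([0,1])\subset\frac12\cU$, such that the following holds. For each $t\in\cU$ there is an $\ell\times n$ polynomial matrix $\Xi_t(z)$ of degree at most $D$ with
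\[|\Xi_t(z)v|\sim|\pi_{t+\ga(z)}v|+z^N|v|\qquad(0\le z\le1,\ v\in\R^n).\]
The implied constants and the coefficients of $\Xi_t$ are bounded uniformly in $t\in\cU$.
\end{lemma}

\begin{proof}
Take $N$ large, take $\ga$ from Lemma \ref{zero}, and put $D=N-\lceil\si N-C_1\rceil$. On row vectors, define
\[L_t:\R[z]^n\to(\R[z]/z^N)^{n-k},\qquad L_t(\xi_1,\xi_2)=\xi_2-\xi_1B(t+\ga(z)).\]
We claim that $L_{t_0}$ is surjective on the rows of degree less than $D$. If not, there is a nonzero column $h\in(\R[z]/z^N)^{n-k}$ such that the coefficient of $z^{N-1}$ in $(L_{t_0}\xi)h$ vanishes for all such rows $\xi$. Let $v$ be the vector of degree less than $N$ that is congruent to $(-B(t_0+\ga)h,h)$ modulo $z^N$. Then $v\ne0$ and $\pi_{t_0+\ga}v=O(z^N)$. Since $(L_{t_0}\xi)h\equiv\xi v$, the coefficients of $v$ in degrees $N-D,\dots,N-1$ vanish. So $\deg v<\si N-C_1$, contrary to Lemma \ref{zero}.

By continuity, for $t$ in a small closed ball $\cU$ about $t_0$, the restriction of $L_t$ to degrees less than $D$ has a uniformly bounded right inverse. The rows of degree at most $D$ in $\ker L_t$ then form a real vector space of constant dimension $\ell$. Let the rows of $\Xi_t$ be a basis of this space that is orthonormal with respect to the coefficients.

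For such a row $\xi$ and small $z$, Taylor's theorem gives
\[\xi(z)v=\xi_1(z)\,\pi_{t+\ga(z)}v+O(|z|^N|v|).\]
This is the upper bound.

For the lower bound, surjectivity provides rows $z^De_i-\zeta_i\in\ker L_t$, for $1\le i\le n$, with $\deg\zeta_i<D$ and bounded coefficients. Divide by these rows. It follows that every element of $\ker L_t$ of bounded degree and bounded coefficients is a combination of the rows of $\Xi_t$, with polynomial multipliers of bounded degree and bounded coefficients. Apply this to the rows $z^Ne_i$, and to the rows of the Taylor polynomial of $\pi_{t+\ga(z)}$ of degree $N-1$. We obtain $|z|^N|v|+|\pi_{t+\ga(z)}v|\lesssim|\Xi_t(z)v|$ for small $z$.

Finally, replace $z$ by $cz$ for a small constant $c>0$.
\end{proof}

\subsection{The Kakeya estimate for polynomial curves}

In this subsection $\ell,D\ge1$ are fixed, $R\ge2$ and $s_0\in[0,1]$. A \emph{curve} is a polynomial $F:\R\to\R^\ell$ of degree at most $D$ with coefficients $O(R)$. Constants are independent of $R$ and $s_0$. We first lift curves to lines in a larger space; for this device, see Nadjimzadah \cite{Nad}.

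\begin{lemma}\label{lift}
Let $E\subset[2,3]\times\R^\ell$ and $Y\subset\R^\ell$ be measurable, and let $\beta>0$. Suppose that for each $y\in Y$ there is a curve $F$ with $F(s_0)=y$ such that, for a set of $s$ of measure at least $\beta$, the slice $E_s$ contains the unit ball about $F(s)$. Then, with $q=\ell D+1$,
\[|Y|\lesssim_\e R^\e\beta^{-q}|E|\qquad\text{for every }\e>0.\]
\end{lemma}

\begin{proof}
Make the change of variables $(s,y)\mapsto(\tau,\tau^Dy)$, where $\tau=1/(s-s_0)\in[\frac13,1]$. It sends $E$ to a set $E'$ of comparable measure. It sends the graph of $F$ to the graph of a polynomial $\sum_{j=0}^Dc_j\tau^j$ with $c_j=O(R)$ and $c_D=F(s_0)$. For a large constant $C$, put
\[\widetilde E=\Big\{(\tau,u_0,\dots,u_{D-1})\in\R\times(\R^\ell)^D:\ |u_j|\le C,\ \ \Big(\tau,R\sum_j\tau^ju_j\Big)\in E'\Big\}.\]
Integrating in $u_0$ first gives $|\widetilde E|\lesssim R^{-\ell}|E|$.

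Choose any $v_0,\dots,v_{D-2}$ in the unit ball of $\R^\ell$, and put $v_{-1}=0$ and $v_{D-1}=c_D/R$. The line
\[u_j(\tau)=c_j/R-v_{j-1}+\tau v_j\qquad(0\le j<D)\]
satisfies $R\sum_j\tau^ju_j(\tau)=\sum_{j=0}^Dc_j\tau^j$. So, for a small constant $c$, we have $\mathcal K_{c/R}1_{\widetilde E}\gtrsim\beta$ in the direction of $(1,v_0,\dots,v_{D-1})$. These directions form a set of measure $\gtrsim R^{-\ell}|Y|$. Now apply \eqref{kakeya} in $\R^q$.
\end{proof}

\begin{lemma}\label{pointwise}
Let $x\mapsto F_x$ be a Borel family of curves, and put
\[M(x,s)=\mu\{x':|F_{x'}(s)-F_x(s)|\le1\}.\]
For every $\e>0$ there is $\eta>0$ such that
\[(\mu\times\cL^1)\{(x,s):\ 2\le s\le3,\ \ M(x,s)>R^\e M(x,s_0)\}\lesssim_\e R^{-\eta}.\]
\end{lemma}

\begin{proof}
Call the pairs in question bad. The points $F_x(s_0)$ lie in $O(R^\ell)$ sets of diameter $1$. So the $x$ with $M(x,s_0)\le R^{-\ell-1}$ have total mass $O(R^{-1})$. The remaining $x$ fall into $O(\log R)$ classes
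\[X_\kappa=\{x:\kappa/2<M(x,s_0)\le\kappa\}.\]
Fix $\kappa$ and put
\[E=\big\{(s,y):\ 2\le s\le3,\ \ \mu\{x':|F_{x'}(s)-y|\le3\}>R^\e\kappa/2\big\}.\]
By Fubini's theorem, $|E|\lesssim R^{-\e}\kappa^{-1}$.

Let $\beta=R^{-\e/(4q)}$. Let $X'$ consist of the $x\in X_\kappa$ that are bad for a set of $s$ of measure at least $\beta$. Let $Y$ be the open $1$-neighbourhood of $\{F_x(s_0):x\in X'\}$. The translates of the curves $F_x$, $x\in X'$, by vectors of length less than $1$ satisfy the hypothesis of Lemma \ref{lift}. Hence
\[|Y|\lesssim R^{\e/4}\beta^{-q}|E|\lesssim R^{-\e/2}\kappa^{-1}.\]
The set $\{F_x(s_0):x\in X'\}$ is covered by $O(|Y|)$ unit balls centred at its own points, and each ball accounts for mass at most $\kappa$. Thus $\mu(X')\lesssim R^{-\e/2}$. The bad pairs with $x\in X_\kappa\setminus X'$ have measure at most $\beta$. Summing over $\kappa$ proves the lemma.
\end{proof}

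\subsection{Rescaling}

\begin{proof}[Proof of Proposition \ref{elong}]
Fix $\e>0$ and $t_0\in\Omega$, and apply Lemma \ref{pade}. Put
\[z_0=\de^{(b-a)/N},\qquad z_1=\de^{(b'-a')/N},\qquad s_0=z_1/z_0=\de^{e/N}.\]
For $t\in\cU$, define curves of degree at most $D$, with $R=\de^{-1}$, by
\[F_x(s)=c\,\de^{-b'}s^D\,\Xi_t(z_1/s)\,x .\]
Here $c>0$ is a small constant. Write $t'=t+\ga(z_1/s)$ and $t''=t+\ga(z_0)$.

For $2\le s\le3$, Lemma \ref{pade} gives
\[|F_y(s)-F_x(s)|\lesssim c\,\|y-x\|_{t',a',b'}.\]
So, if $c$ is small enough,
\begin{equation}\label{first}
\mu_{t'}(x;a',b')\le M(x,s).
\end{equation}
At $s_0$ we use $b'-b\ge(1-\si)e$, $D\le(1-\si+\e)N$ and $e\le1$ to get
\begin{equation}\label{pin}
|F_y(s_0)-F_x(s_0)|\gtrsim\de^{b-b'}s_0^D\,\|y-x\|_{t'',a,b}\ge\de^\e\|y-x\|_{t'',a,b}.
\end{equation}

Consider now the three inequalities
\begin{align*}
M(x,s)&\le\de^{-\e}M(x,s_0),\\
M(x,s_0)&\le\de^{-(n+1)\e}\mu_{t''}(x;a,b),\\
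\mu_{t''}(x;a,b)&\le\de^{-\e}w(x).
\end{align*}
For each $t\in\cU$, the first fails for a set of $(x,s)$ of measure $O(\de^\eta)$, by Lemma \ref{pointwise}. The second fails for a set of $x$ of measure $O(\de^\e)$, by \eqref{pin} and \eqref{doubling}. The third fails for a set of $(x,t)$ of measure $O(\de^\eta)$, by hypothesis, because $t\mapsto t''$ is a translation taking $\cU$ into $2\cU$. Combining these with \eqref{first}, and decreasing $\eta$, we obtain
\[\mu_{t'}(x;a',b')\le\de^{-(n+3)\e}w(x)\]
outside a set of $(x,t,s)\in[0,1)^n\times\cU\times[2,3]$ of measure $O(\de^\eta)$.

By Fubini's theorem, the same bound holds for the set of $(x,t)$ at some fixed $s$. For this $s$, the map $t\mapsto t'$ is a translation, and the image of $\cU$ contains $\frac12\cU$. Any compact subset of $\Omega$ is covered by finitely many such balls $\frac12\cU$. Since $\e$ was arbitrary, $\mu(a',b')\lessapprox w$.
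\end{proof}

\section{Upper bounds and examples}\label{sec6}

\subsection{Sharpness of Theorems \ref{thm1} and \ref{thm2}}

Let $W$ attain the maximum defining $\Delta(\si)$. Intersect $[0,1)^n$ with the translate of $W$ through its centre, and let $P$ be a maximal $\de^\si$-separated subset of the intersection. Then $\#P\sim\de^{-\si\dim W}$. For every $t$,
\[|\pi_t(P)|_\de\lesssim\de^{-m(W)}\sim\de^{\Delta(\si)}\#P .\]
This proves the last assertion of Theorem \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Let $W$ attain the minimum defining $F(a)$, and put $l=\dim W$. Choose a lattice $\Gamma\subset W^\perp$ so fine that $W+\Gamma$ meets every unit cube. Choose positive integers $j_i$ with $j_{i+1}\ge(i+1)nj_i/a$. Let $S$ be the complement in $\mathbb N$ of the ranges $j_i<j\le nj_i/a$.

In each surviving cube of side $2^{-j_i}$, mark a point of $W+2^{-j_i}\Gamma$. At the steps $j_i<j\le nj_i/a$, keep a child containing the marked point. The resulting well-spaced Cantor set $A$ has dimension $a$.

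With $\de_i=2^{-nj_i/a}$, the set $A$ lies within $O(\de_i)$ of $O(2^{j_i(n-l)})$ translates of $W$. So, for every $t$,
\[|\pi_t(A)|_{\de_i}\lesssim\de_i^{-a(1-l/n)-m(W)}=\de_i^{-F(a)}.\]
Hence $\dim\pi_t(A)\le F(a)$.
\end{proof}

\subsection{Examples of families and sets}

The following families are semistable.

\begin{enumerate}
\item Any family for which \eqref{marstrand} holds for subspaces, since $\min\{k,l\}\ge\frac knl$ for $0\le l\le n$.

\item The family $\pi\circ g$, $g\in H$, where $\pi:\R^n\to\R^k$ is any linear surjection and $H$ is a connected Lie group acting irreducibly on $\R^n$. (We use analytic charts on $H$.) Indeed,
\[m(W+W')+m(W\cap W')\le m(W)+m(W'),\]
so the sum of two subspaces minimizing $m(W)/\dim W$ is again a minimizer. The largest minimizer is $H$-invariant, and therefore equals $\R^n$.

\item The family $(v_1,v_2)\mapsto v_1+tv_2$ on $\R^k\times\R^k$, since two of these maps together are injective. For $k\ge2$ and a line $L\subset\R^k$, the plane $L\times L$ violates \eqref{marstrand}. So the bound $F(a)$ does not extend to arbitrary Borel sets.
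\end{enumerate}

Theorem \ref{thm1} also applies to sets of Jarn\'ik type with arbitrary centres. For each $j$, let $P_j$ consist of one point from each dyadic cube of side $2^{-j}$ in $[0,1]^n$. For $0<a<n$, put
\[A=\{x:\ \operatorname{dist}(x,P_j)\le2^{-nj/a}\text{ for infinitely many }j\}.\]
The defining covers give $\dim A\le a$. Repeat the construction in the proof of Theorem \ref{thm1}(b), marking the points of $P_{j_i}$ and lengthening each range by a constant. It produces a well-spaced Cantor subset of $A$ of dimension $a$. Consequently $\dim\pi_t(A)=\min\{k,a\}$ for almost every $t$, in every semistable analytic family.

\end{document}
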